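\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[The escape rate of non-minimal loops]{On the escape rate of non-minimal loops in an open manifold with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan proved that an open $n$-manifold of $\Ric\ge0$ has a virtually abelian fundamental group if its minimal representing loops escape from bounded balls slowly enough. We show that the loops need not be minimal. If loops up to $K$ times the minimal length are allowed, then an escape rate of at most $\exp(-C(\log n+n(K^4-1)))$ still forces virtual abelianness, where $C$ is universal. In all large dimensions and for all $K\ge1$, this is optimal up to the value of $C$. We also allow $K$ to grow with the length of the loop, and we find the exact threshold for this growth.
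\end{abstract}

\maketitle

By the splitting theorem of Cheeger and Gromoll \cite{CG}, a closed manifold of $\Ric\ge 0$ has a virtually abelian fundamental group. For an open (complete and non-compact) manifold $M$ of $\Ric\ge0$, finitely generated subgroups of $\Gamma=\pi_1(M,x)$ are virtually nilpotent \cite{Mil,Gro}, and Wei's examples \cite{Wei} show that they need not be virtually abelian. Pan \cite{Pan1} related this difference to the position of the shortest loops. For $\gamma\in\Gamma$, let $c_\gamma$ be a shortest loop at $x$ in the class $\gamma$, and let $|\gamma|$ be its length. Write $d_H(x,c)$ for the largest distance from $x$ to a point of a loop $c$. Pan's escape rate is
$$E(M,x)=\limsup_{|\gamma|\to\infty}\frac{d_H(x,c_\gamma)}{|\gamma|}.$$
The main theorem of \cite{Pan1} says that $\Gamma$ is virtually abelian when $E(M,x)=0$. In \cite{Pan2} the hypothesis is relaxed to $E(M,x)\le\epsilon(n)$, for a non-explicit $\epsilon(n)>0$.

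Both proofs need the loops to be minimal, because they produce lines in asymptotic cones and then apply a splitting theorem. We remove this requirement.

\begin{defn}
For $K\ge1$, the \textit{$K$-escape rate} of $(M,x)$ is
$$E_K(M,x)=\limsup_{|\gamma|\to\infty}\frac{\inf\{d_H(x,c)\mid c\text{ represents }\gamma,\ \mathrm{length}(c)\le K|\gamma|\}}{|\gamma|}.$$
If $\Gamma$ is finite, we set $E_K(M,x)=0$.
\end{defn}

This quantity is nonincreasing in $K$, and $E_1\le E$. If two metrics $g,g'$ on $M$ are $L$-bi-Lipschitz, then $E_{L^2K}(g')\le L^2E_K(g)$. Hence the condition that $E_K$ vanishes for some $K$ is a bi-Lipschitz invariant.

Our main theorem is the following. Throughout, $\HH(\Z)$ is the integer Heisenberg group, and a \textit{universal} constant depends on nothing, not even on the dimension.

\begin{thmA}
There are universal constants $C,c,n_0>0$ with the following properties. For $n\ge2$ and $K\ge1$, put
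$$\Phi(n,K)=\log n+n(K^4-1).$$
(1) Let $(M,x)$ be an open $n$-manifold of $\Ric\ge0$. If $E_K(M,x)\le e^{-C\Phi(n,K)}$, then $\pi_1(M,x)$ is finitely generated and virtually abelian. In particular, this holds if $E_K(M,x)=0$ for some $K$.\\
(2) For all $n\ge n_0$ and $K\ge1$, there is an open $n$-manifold $(M,x)$ of $\Ric>0$ with $\pi_1(M,x)=\HH(\Z)$ and $E_K(M,x)\le e^{-c\Phi(n,K)}$.
\end{thmA}

The case $K=1$ of (1) contains the virtual abelianness theorems of \cite{Pan1,Pan2}. Our concern is $K>1$, where the hypothesis is much weaker: in every large dimension there is a manifold with $E_{24}=0$ and $E\ge e^{-6}/4$ (Example \ref{ex_circle}). We do not determine the best $C$ and $c$, and we make no claim of optimality for $n<n_0$.

The factor $K$ may also tend to infinity with the length. Let $K:(0,\infty)\to[1,\infty)$ be nondecreasing with
\begin{equation}\label{div}
\int_1^\infty\frac{ds}{sK(s)^4}=\infty.
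\end{equation}
For $\lambda>0$, define a radius $\rho_\lambda(R)<R$ by
$$\int_{\rho_\lambda(R)}^R\frac{ds}{sK(s)^4}=\lambda.$$
We say that $(M,x)$ is \textit{$(K,\lambda)$-confined} if all but finitely many $\gamma\in\Gamma$ are represented by a loop $c$ with
$$\mathrm{length}(c)\le K(|\gamma|)\,|\gamma|,\qquad d_H(x,c)\le\rho_\lambda(|\gamma|).$$

\begin{thmB}
There are universal constants $C_0,c_0,n_0>0$ such that the following hold for every function $K$ as above.\\
(1) If an open $n$-manifold $(M,x)$ of $\Ric\ge0$ is $(K,C_0n)$-confined, then $\pi_1(M,x)$ is finitely generated and virtually abelian.\\
(2) If $K\ge2$ and $n\ge n_0$, there is a $(K,c_0n)$-confined open $n$-manifold of $\Ric>0$ with fundamental group $\HH(\Z)$.
\end{thmB}

Condition \eqref{div} is the exact threshold, even for loops that stay in a fixed ball. This is best stated in terms of a word length $\|\cdot\|$ on a finitely generated $\Gamma$. Let
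$$\Dist(R)=\max\{\|\gamma\|\mid\ |\gamma|\le R\}.$$

\begin{thmC}
(1) Let $(M,x)$ be an open manifold of $\Ric\ge0$ with a finitely generated infinite fundamental group. If $\int^\infty R^3\,\Dist(R)^{-4}dR=\infty$, then $\pi_1(M,x)$ is virtually abelian.\\
(2) Let $K\ge1$ be any nondecreasing function for which \eqref{div} fails, and let $n\ge n_0$. Then there is an open $n$-manifold of $\Ric>0$ with fundamental group $\HH(\Z)$ and $\Dist(R)=O(RK(R))$.
\end{thmC}

For instance, $\Dist(R)=O(R(\log R)^{1/4})$ implies virtual abelianness, and $1/4$ cannot be replaced by a larger exponent. The case $\Dist(R)=O(R)$ follows from the non-embedding theorem of Huang and Sun \cite{HS}, which extends work of Pauls \cite{Pau}. The exponent $1/4$ also occurs, up to an iterated logarithm, in Li's distortion bound for Heisenberg balls in Markov $2$-convex spaces \cite{Li}. For other recent conditions implying virtual abelianness, see \cite{Pan3,NPZ} and the references there.

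We now describe the proof. It uses neither asymptotic cones nor splitting theorems. Part (1) of each theorem comes from the following inequality, which is close in spirit to the vertical versus horizontal inequalities of Lafforgue and Naor \cite{LN}.

\begin{thm}\label{thm_comm}
Let $(\widehat M,\hat x)$ be a complete $n$-manifold of $\Ric\ge0$ on which $\HH(\Z)$ acts isometrically, freely, and properly discontinuously. Let $g_1,g_2$ be the standard generators, let $z=[g_1,g_2]$, and put
$$Z(s)=\max\{l\in\Z\mid d(\hat x,z^l\hat x)\le s\}.$$
If $g_1$ and $g_2$ move $\hat x$ by at most $r$, then, with a universal constant $C$,
$$\int_{4r}^\infty\frac{s^3\,ds}{Z(s)^2}\le Cnr^4.$$
\end{thm}

For a word metric $Z(s)$ is comparable to $s^2$, and the integral diverges logarithmically. So the theorem measures how much shorter than a word metric the center must be. To prove it, we run the heat flow on two loops representing $g_1$ and $g_2$. This gives two bounded vector fields that preserve a common probability measure. By Bochner's formula, the squared norms of their covariant derivatives are integrable in time. The relation $[g_1,g_2]=z$ prevents the two fields from commuting, and so bounds these derivatives from below in terms of $Z$. The device of evolving a density together with a $1$-form is borrowed from work on Wasserstein contraction \cite{BGG,Gen}.

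Section \ref{sec_pre} collects the tools. Section \ref{sec_comm} proves Theorem \ref{thm_comm}, and Section \ref{sec_ab} deduces part (1) of Theorems A, B, and C. Part (2) of each theorem is proved in Appendix \ref{app}.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

Unless stated otherwise, the constants implied by $\lesssim$ and $O(\cdot)$ are universal.

\medskip
\noindent\textbf{1.1 Heat flow}

Let $M$ be a complete $n$-manifold of $\Ric\ge0$. Let $P_t=e^{t\Delta}$ be the heat semigroup, and let $\vec P_t$ be the Hodge heat semigroup on $1$-forms. Both have smooth kernels. On bounded data, both commute with pull-back by Riemannian coverings. We use the following standard facts; see \cite{Bak} for (P1), \cite[Section 4.7]{BGL} for (P2), and \cite{LY} for (P3).

\smallskip\noindent
(P1) $P_t1=1$, $|\vec P_t\beta|\le P_t|\beta|$, and $dP_tf=\vec P_tdf$ for Lipschitz $f$.\\
(P2) For bounded smooth $f$, we have $2t|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2\le 2tP_t|\nabla f|^2$.\\
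(P3) A positive solution of the heat equation satisfies
$$m_t(y)\le 2^{n/2}e^{d(y,y')^2/4t}\,m_{2t}(y').$$
(P4) With $d_y=d(y,\cdot)$, we have $P_t(d_y^2)(y)\le2nt$ and $P_t(e^{d_y^2/8t})(y)\le2^{n/2}$.\\
(P5) If $w\ge0$ and $(\partial_t-\Delta)w\ge q\ge0$ on $M\times(0,T]$, then $w_T\ge\int_0^TP_{T-t}q_t\,dt$.

\smallskip
Here (P5) is the maximum principle on an exhaustion of $M$. For (P4), Laplacian comparison shows that $d_y^2+2n\tau$ and $(2t-\tau)^{-n/2}e^{d_y^2/4(2t-\tau)}$ are nonnegative supersolutions of the heat equation in the time variable $\tau$.

Let $m_0$ be a probability measure supported in $\overline{B_1}(x)$, and let $m_t$ be the density of its heat flow. We write $\int f\,m_t$ for $\int_Mfm_t\,d\mathrm{vol}$. For bounded smooth $F$, the variance of $F$ with respect to $m_t$ equals $\int(P_t(F^2)-(P_tF)^2)\,dm_0+\mathrm{Var}_{m_0}(P_tF)$. So (P2) gives
\begin{equation}\label{var}
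\mathrm{Var}_{m_t}(F)\le2t\int|\nabla F|^2m_t+\frac{\sup|F|^2}{2t}.
\end{equation}

We need a cutoff function that is almost invariant under almost parallel vector fields preserving $m_t$.

\begin{lem}\label{cutoff}
For each $\epsilon\in(0,1)$ there is $\kappa\ge1/\epsilon$, depending only on $\epsilon$, with the following property. For each $t\ge1$ there is a smooth function $\chi:M\to[0,1]$, compactly supported in $B_{\kappa\sqrt{nt}}(x)$, such that $\int\chi\,m_t\ge1-\epsilon$ and
$$|X\chi|\le|\nabla X|\quad\text{for every smooth vector field $X$ with }\mathrm{div}(m_tX)=0.$$
\end{lem}

\begin{proof}
Put $\ell=\sqrt{nt}\ge1$, $V=\mathrm{vol}B_\ell(x)$, $a=\sqrt{12/\epsilon}$, and $b=\epsilon/(2a^nV)$. By (P4), $\int d_x^2\,m_t\le6\ell^2$, so the complement of $B_{a\ell}(x)$ has $m_t$-measure at most $\epsilon/2$. By volume comparison, so does $\{m_t<b\}\cap B_{a\ell}(x)$.

Let $\chi=\psi(\log m_t)$, where $\psi$ is smooth and nondecreasing, $\psi=1$ on $[\log b,\infty)$, $\psi=0$ on $(-\infty,\log b-2n]$, and $\psi'\le1/n$. Then $\int\chi\,m_t\ge1-\epsilon$. If $\mathrm{div}(m_tX)=0$, then $X\log m_t=-\mathrm{div}X$, and hence $|X\chi|\le|\nabla X|$.

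Now let $d(x,y)=D\ell$ with $D\ge2$. By (P4), the $m_{2t}$-measure of $B_\ell(y)$ is at most $2^{n/2}e^{-(D-2)^2n/16}$. The volume of this ball is at least $(D+1)^{-n}V$. Averaging (P3) over $y'\in B_\ell(y)$ gives
$$m_t(y)V\le\left(2e^{1/4}(D+1)e^{-(D-2)^2/16}\right)^n.$$
If $D$ is large in terms of $\epsilon$, the right side is at most $(\epsilon/2ae^2)^n\le bVe^{-2n}$. Then $\chi(y)=0$.
\end{proof}

\noindent\textbf{1.2 Gluing along an orbit}

Let a group $\Lambda$ act isometrically, freely, and properly discontinuously on a complete manifold $(\widehat M,\hat x)$. Write $\Omega_s=\bigcup_{\gamma\in\Lambda}B_s(\gamma\hat x)$.

\begin{lem}\label{glue}
Let $s,D>0$. For each $\gamma\in\Lambda$, let $f_\gamma$ be a locally Lipschitz function on $\overline{B_{3s}}(\gamma\hat x)$. Suppose that $|f_\gamma-f_{\gamma'}|\le D$ wherever both are defined. Then
$$f(y)=\min\Big\{f_\gamma(y)+\frac{2D}{s}\,d(y,\gamma\hat x)\ \Big|\ d(y,\gamma\hat x)\le3s\Big\}$$
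is locally Lipschitz on $\Omega_s$. At almost every $y\in\Omega_s$ there is $\gamma$ with $d(y,\gamma\hat x)<2s$ and $|df-df_\gamma|(y)\le2D/s$.
\end{lem}

\begin{proof}
Comparing with an orbit point at distance less than $s$ from $y$, we see that any minimizer satisfies $d(y,\gamma\hat x)<3s/2$. So near each point, $f$ is the minimum of a fixed finite family of Lipschitz functions. Almost everywhere, its differential equals that of a minimizing member.
\end{proof}

\section{The commutator inequality}\label{sec_comm}

In this section we prove Theorem \ref{thm_comm}. We write $\Lambda=\HH(\Z)$, $|\gamma|=d(\hat x,\gamma\hat x)$, and $(M,x)=(\widehat M,\hat x)/\Lambda$. Invariant forms on $\widehat M$ are identified with forms on $M$. Every $\gamma\in\Lambda$ is uniquely of the form $z^\zeta g_2^{v^2}g_1^{v^1}$. In these coordinates $v=(v^1,v^2)$ is a homomorphism, and
\begin{equation}\label{law}
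\zeta(\gamma\gamma')=\zeta(\gamma)+\zeta(\gamma')+v^1(\gamma)v^2(\gamma').
\end{equation}
If $|g_1|,|g_2|\le1$, then $z^{l^2}=[g_1^l,g_2^l]$ gives
\begin{equation}\label{trivial}
Z(s)\ge(s/8)^2\quad\text{for }s\ge4.
\end{equation}

We first treat a range of scales on which $v$ grows linearly.

\begin{prop}\label{window}
Suppose that $|g_1|,|g_2|\le1$. Let $R\ge1$, and suppose that $|v^1(\gamma)|,|v^2(\gamma)|\le4s$ whenever $|\gamma|\le s$ and $1\le s<R$. Then
$$\int_4^{4R}\frac{s^3\,ds}{Z(s)^2}\lesssim n.$$
\end{prop}

\begin{proof}
By \eqref{trivial}, we may discard any set of values of $s$ whose measure with respect to $ds/s$ is $O(n)$. In particular we may assume $R_1:=R/10\ge4$. Let $\epsilon\in(0,1)$ be a small universal constant, to be fixed in Step 5. Until then, implied constants do not depend on $\epsilon$. Put $T=\epsilon^2R_1^2/n$. For $j=1,2$, let $\sigma_j:[0,1]\to\widehat M$ be a minimal geodesic from $\hat x$ to $g_j\hat x$. It projects to a loop in $M$, also denoted by $\sigma_j$.

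\smallskip
\textbf{Step 1: forms dual to $g_1$ and $g_2$.} Apply Lemma \ref{glue} to the constants $f_\gamma=v^i(\gamma)$, with $s=R_1$ and $D=24R_1$. We obtain functions $u^1,u^2$ on $\Omega_{R_1}$ with
$$u^i(\gamma y)=u^i(y)+v^i(\gamma),\qquad|du^i|\le48.$$
Let $\beta^i$ be the invariant $1$-form equal to $du^i$ on $\Omega_{R_1}$ and to $0$ elsewhere. Put $\beta^i_\tau=\vec P_\tau\beta^i$, so that $|\beta^i_\tau|\le48$. We claim that
\begin{equation}\label{period}
\int_{\sigma_j}\beta^i_T=\delta^i_j+O(\epsilon).
\end{equation}
We also claim that for each $\tau\in(0,T]$ there are locally Lipschitz functions $U^1,U^2$ on $\Omega_{R_1/12}$ with
\begin{equation}\label{closed}
U^i(\gamma y)=U^i(y)+v^i(\gamma),\qquad U^i(\hat x)=0,\qquad|dU^i-\beta^i_\tau|\lesssim\epsilon\quad\text{a.e.}
\end{equation}

The restriction of $u^i$ to $B_{R_1/2}(\hat x)$ is $48$-Lipschitz. Extend it to a $48$-Lipschitz function $\bar u^i$ on $\widehat M$. For $y\in\overline{B_{R_1/4}}(\hat x)$, the form $\beta^i-d\bar u^i$ vanishes on $B_{R_1/4}(y)$. Hence (P1) and (P4) give, for $\tau\le T$,
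\begin{equation}\label{approx}
|\beta^i_\tau-dP_\tau\bar u^i|(y)\lesssim\frac{n\tau}{R_1^2}\le\epsilon^2,\qquad|P_\tau\bar u^i-u^i|(y)\lesssim\sqrt{n\tau}\le\epsilon R_1.
\end{equation}
Let $l=\lfloor R_1/4\rfloor$. The concatenation of $\sigma_j,g_j\sigma_j,\dots,g_j^{l-1}\sigma_j$ stays in $\overline{B_{R_1/4}}(\hat x)$. Integrating $\beta^i_T$ along it and using \eqref{approx}, we get
$$l\int_{\sigma_j}\beta_T^i=u^i(g_j^l\hat x)-u^i(\hat x)+O(\epsilon R_1)=l\delta^i_j+O(\epsilon l).$$
This is \eqref{period}. Next, apply Lemma \ref{glue} with $s=R_1/12$ to $f_\gamma=(P_\tau\bar u^i)\circ\gamma^{-1}+v^i(\gamma)$. By \eqref{approx}, $|f_\gamma-u^i|\lesssim\epsilon R_1$ and $|df_\gamma-\beta^i_\tau|\lesssim\epsilon^2$, so we can take $D=O(\epsilon R_1)$. After subtracting a constant, the resulting function satisfies \eqref{closed}.

\smallskip
\textbf{Step 2: heat flow of the two loops.} Let $m_0$ be the average of the push-forwards of Lebesgue measure under the loops $\sigma_1,\sigma_2:[0,1]\to M$. Let $m_t$ be the density of its heat flow. Define vector fields $J_j=J_j(t)$ on $M$ by
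$$\int_M\beta(J_j)\,d\mathrm{vol}=\int_{\sigma_j}\vec P_t\beta\qquad\text{for all bounded $1$-forms }\beta.$$
Thus $J_j$ is the integral of the heat kernel on $1$-forms along $\sigma_j$. It is smooth for $t>0$ and satisfies $(\partial_t-\Delta)J_j=-\Ric(J_j)$, where $\Delta$ is the connection Laplacian. By (P1), $|J_j|\le2m_t$. Taking $\beta=df$ and using that $\sigma_j$ is closed, we get $\mathrm{div}J_j=0$. So $X_j=J_j/m_t$ satisfies
$$|X_j|\le2,\qquad\mathrm{div}(m_tX_j)=0,\qquad(\partial_t-\Delta)X_j=2\nabla_{\nabla\log m_t}X_j-\Ric(X_j).$$
The last equation and the heat equation for $m_t$ give
$$(\partial_t-\Delta)(m_t|X_j|^2)=-2m_t|\nabla X_j|^2-2m_t\Ric(X_j,X_j).$$
Apply (P5) to $w=m_t(4-|X_j|^2)$ and integrate over $M$. This yields
$$\int_0^TI(t)\,dt\lesssim1,\qquad\text{where}\quad I(t)=\sum_j\int|\nabla X_j|^2m_t.$$
By Bochner's formula, $(\partial_\tau-\Delta)|\beta^i_\tau|^2\le-2|\nabla\beta^i_\tau|^2$. Apply (P5) to $w=48^2-|\beta^i_\tau|^2$ and integrate against $m_0$. This yields
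$$\int_0^T\tilde I(t)\,dt\lesssim1,\qquad\text{where}\quad\tilde I(t)=\sum_i\int|\nabla\beta^i_{T-t}|^2m_t.$$

\textbf{Step 3: good times.} Let $\kappa$ be as in Lemma \ref{cutoff}, and write $s=s(t)=\kappa\sqrt{nt}$. Let $\mathcal T$ be the interval of times with $t\ge\epsilon^{-2}$ and $s(t)\le R_1/40$. Since $\kappa\ge1/\epsilon$, we have $\mathcal T\subset(0,T)$. Call $t\in\mathcal T$ \textit{good} if $t(I(t)+\tilde I(t))\le\epsilon^2$. By Step 2, the other times in $\mathcal T$ have measure $O(\epsilon^{-2})$ with respect to $dt/t$.

Fix a good time $t$, and let $F^i_j=\beta^i_{T-t}(X_j)$. Then $|F^i_j|\lesssim1$. By the semigroup property and \eqref{period},
$$\int F^i_j\,m_t=\int_{\sigma_j}\beta^i_T=\delta^i_j+O(\epsilon).$$
Since $|\nabla F^i_j|\lesssim|\nabla\beta^i_{T-t}|+|\nabla X_j|$, inequality \eqref{var} shows that $F^i_j$ has variance $O(\epsilon^2)$. Hence $\int|F^i_j-\delta^i_j|\,m_t\lesssim\epsilon$. Let $U^1,U^2$ be as in \eqref{closed} with $\tau=T-t$, and let $\chi$ be as in Lemma \ref{cutoff}. Since $dU^i(X_j)=F^i_j+O(\epsilon)$ on the support of $\chi$, we obtain
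\begin{equation}\label{area}
\int\chi\,(dU^1\wedge dU^2)(X_1,X_2)\,m_t=1+O(\epsilon).
\end{equation}

\textbf{Step 4: a primitive of $dU^1\wedge dU^2$.} Since $3s<R_1/12$, the functions $U^i$ are defined on each ball $\overline{B_{3s}}(\gamma\hat x)$. On that ball, $|dU^i|\lesssim1$ and $|U^i-v^i(\gamma)|\lesssim s$. Put
$$f_\gamma=\zeta(\gamma)+v^1(\gamma)\,(U^2-v^2(\gamma))\quad\text{on }\overline{B_{3s}}(\gamma\hat x).$$
By \eqref{law},
\begin{equation}\label{equiv}
f_{\gamma'\gamma}(\gamma'y)=f_\gamma(y)+\zeta(\gamma')+v^1(\gamma')U^2(y).
\end{equation}
So to bound the differences of these functions, it suffices to bound $f_\gamma-f_{\mathrm{id}}=f_\gamma$ for $|\gamma|\le6s$. For such $\gamma$ we have $|v^i(\gamma)|\le24s$. Hence $z^{\zeta(\gamma)}=\gamma g_1^{-v^1(\gamma)}g_2^{-v^2(\gamma)}$ moves $\hat x$ by at most $54s$, and $|\zeta(\gamma)|\le Z(54s)$. By \eqref{trivial},
$$|f_\gamma|\le Z(54s)+O(s^2)\lesssim Z(54s).$$

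Let $f$ be the function on $\Omega_s$ given by Lemma \ref{glue}, with $D=O(Z(54s))$. By \eqref{equiv}, $f(\gamma y)=f(y)+\zeta(\gamma)+v^1(\gamma)U^2(y)$. Therefore
$$\theta=df-U^1dU^2$$
is invariant, and it descends to $B_s(x)\subset M$. In the sense of distributions, $d\theta=-dU^1\wedge dU^2$. At almost every point, for a suitable $\gamma$,
\begin{equation}\label{theta}
|\theta|\le|v^1(\gamma)-U^1|\,|dU^2|+\frac{2D}{s}\lesssim\frac{Z(54s)}{s}.
\end{equation}

\textbf{Step 5: integration by parts.} For a smooth $1$-form,
$$d\theta(X_1,X_2)=X_1\theta(X_2)-X_2\theta(X_1)-\theta([X_1,X_2]).$$
Multiply by $\chi m_t$ and integrate, using $\mathrm{div}(m_tX_j)=0$. The resulting identity also holds for our $\theta$, because $\chi m_tX_1\wedge X_2$ is smooth and compactly supported in $B_s(x)$. It says that the left side of \eqref{area} equals
$$\int\big((X_1\chi)\theta(X_2)-(X_2\chi)\theta(X_1)+\chi\,\theta([X_1,X_2])\big)\,m_t.$$
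By Lemma \ref{cutoff}, \eqref{theta}, and the Cauchy-Schwarz inequality, this is $O\big(s^{-1}Z(54s)\sqrt{I(t)}\big)$. Now fix $\epsilon$ so that the right side of \eqref{area} is at least $1/2$. Then $\kappa$ is universal, and at every good time
$$I(t)\gtrsim\frac{s^2}{Z(54s)^2}.$$
Since $\int_0^TI\,dt\lesssim1$ and $dt=2s\,ds/(\kappa^2n)$, we conclude that
$$\int_{\{s(t)\mid t\text{ is good}\}}\frac{s^3\,ds}{Z(54s)^2}\lesssim n.$$
As $t$ runs over $\mathcal T$, the number $54s(t)$ runs over $[54\kappa\epsilon^{-1}\sqrt n,\ 54R_1/40]$. So the values $54s(t)$ with $t$ good cover $[4,4R]$, apart from a set of logarithmic measure $O(1+\log n)$. This set may be discarded, and the proof is complete.
\end{proof}

To remove the assumption on $v$, we change generators whenever it fails.

\begin{proof}[Proof of Theorem \ref{thm_comm}]
Let $\omega(\gamma,\gamma')=v^1(\gamma)v^2(\gamma')-v^2(\gamma)v^1(\gamma')$, so that $[\gamma,\gamma']=z^{\omega(\gamma,\gamma')}$. Put
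$$A(s)=\max\{\omega(\gamma,\gamma')\mid\ |\gamma|,|\gamma'|\le s\}.$$
This function is finite, nondecreasing, and right continuous. Set $r_0=r$. Given $r_j$, put $\mu_j=A(r_j)/r_j^2$, and let $r_{j+1}$ be the least $s\ge r_j$ with $A(s)\ge2\mu_js^2$. If there is none, set $r_{j+1}=\infty$ and stop. Then $\mu_j\ge2^j/r^2$. If the process does not stop, then $A(r_j)\to\infty$, and so $r_j\to\infty$.

Choose $h_1,h_2\in\Lambda$ with $|h_i|\le r_j$ and $\omega(h_1,h_2)=A(r_j)$. They are standard generators of a subgroup $\Lambda_j\cong\HH(\Z)$, and their commutator is $z^{A(r_j)}$. The function $Z_j$ of this subgroup therefore satisfies $Z_j\le Z/A(r_j)$. The first two coordinates of $\gamma\in\Lambda_j$ are $\omega(\gamma,h_2)/A(r_j)$ and $\omega(h_1,\gamma)/A(r_j)$. If $|\gamma|\le s$ and $r_j\le s<r_{j+1}$, put $l=\lfloor s/r_j\rfloor\ge s/(2r_j)$. Then
$$l\,|\omega(\gamma,h_i)|=|\omega(\gamma,h_i^l)|\le A(s)<2A(r_j)\,s^2/r_j^2.$$
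So both coordinates are at most $4s/r_j$ in absolute value. After scaling the metric by $r_j^{-1}$, Proposition \ref{window} applies to $\Lambda_j$ and gives
$$\int_{4r_j}^{4r_{j+1}}\frac{s^3\,ds}{Z(s)^2}\le\frac1{A(r_j)^2}\int_{4r_j}^{4r_{j+1}}\frac{s^3\,ds}{Z_j(s)^2}\lesssim\frac n{\mu_j^2}\le4^{-j}nr^4.$$
Summing over $j$ proves the theorem.
\end{proof}

\section{Virtual abelianness}\label{sec_ab}

We prove Theorems C(1), B(1), and A(1), in this order. Here $(M,x)$ is an open $n$-manifold of $\Ric\ge0$, and $\Gamma=\pi_1(M,x)$.

Suppose that $\Gamma$ is finitely generated and not virtually abelian. By \cite{Mil,Gro}, it has a torsion-free nilpotent subgroup $N$ of finite index, and $N$ is not abelian. Let $\mathfrak n$ be the Lie algebra of the Mal'cev completion of $N$. Divide $\mathfrak n$ by a hyperplane of $[\mathfrak n,\mathfrak n]$ that contains $[\mathfrak n,[\mathfrak n,\mathfrak n]]$. In exponential coordinates, we obtain a homomorphism $(v,\zeta):N\to V\times\R$. Here $V$ is a real vector space spanned by $v(N)$, and the group law is
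\begin{equation}\label{law2}
(v,\zeta)(v',\zeta')=\big(v+v',\ \zeta+\zeta'+\tfrac12\omega(v,v')\big)
\end{equation}
for a nonzero skew form $\omega$. With $\gamma,\gamma'$ ranging over $N$, define
$$A(s)=\max_{|\gamma|,|\gamma'|\le s}\omega(v(\gamma),v(\gamma')),\qquad a(s)=\frac{A(s)}{s^2},\qquad Q(s)=\max_{|\gamma|\le s}|\zeta(\gamma)|.$$
Then $a(s)>0$ for large $s$. Taking powers of $\gamma$ and $\gamma'$, we see that
\begin{equation}\label{mono}
a(s)\le4a(s')\quad\text{for }s\le s'.
\end{equation}

\begin{lem}\label{height}
If $a(r)>0$, then $\displaystyle\int_{4r}^\infty\frac{s^3\,ds}{Q(s)^2}\lesssim\frac n{a(r)^2}$.
\end{lem}

\begin{proof}
Let $\widehat M$ be the quotient of the universal cover by the kernel of $(v,\zeta)$. Choose two elements of $N$ that realize $A(r)$. Their images in $V\times\R$ generate a copy of $\HH(\Z)$ acting on $\widehat M$ by deck transformations, with commutator $z=(0,A(r))$. If $z^l$ moves the base point by at most $s$, then it is the image of some $\gamma\in N$ with $|\gamma|\le s$. Hence $A(r)Z(s)\le Q(s)$, and Theorem \ref{thm_comm} applies.
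\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Suppose that $\Gamma$ is not virtually abelian. The word metrics of $N$ and $\Gamma$ are bi-Lipschitz equivalent on $N$. By \eqref{law2}, $|\zeta|$ grows at most quadratically in the word length. So $Q(s)\le C'\Dist(s)^2$, where $C'$ is independent of $s$. By Lemma \ref{height}, the integral in the theorem converges.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Write $\rho=\rho_{C_0n}$ and $r(R)=4\rho(R)$. These functions are nondecreasing, and they tend to infinity by \eqref{div}. We take $C_0$ large, so that $r(R)\le R/2$.

Let $R$ be large and $|\gamma|\le R$. Then $\gamma$ is represented by a loop of length at most $K(R)R$ in $\overline{B_{\rho(R)}}(x)$. As in \cite[Section 2]{Pan1}, cut this loop into arcs of length at most $\rho(R)$ and join the cut points to $x$. This gives
\begin{equation}\label{word}
\gamma=\gamma_1\cdots\gamma_k,\qquad|\gamma_i|\le3\rho(R),\qquad k\le\frac{2K(R)R}{\rho(R)}=\frac{8K(R)R}{r(R)}.
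\end{equation}
Since $3\rho(R)\le R/2$, induction shows that $\Gamma$ is finitely generated.

Suppose that $\Gamma$ is not virtually abelian, and let $N,A,a,Q$ be as above. Fix representatives of the right cosets of $N$, including the identity. If $\gamma\in N$ in \eqref{word}, let $\sigma_i$ be the representative of $N\gamma_1\cdots\gamma_i$, with $\sigma_0=\sigma_k=\mathrm{id}$. Then $\gamma$ is the product of the $k$ elements $\sigma_{i-1}\gamma_i\sigma_i^{-1}\in N$. For large $R$, these have length at most $r=r(R)$. By \eqref{law2},
$$Q(R)\le kQ(r)+\frac{k^2}4A(r)\le\frac{8K(R)R}{r}\,Q(r)+16K(R)^2R^2a(r).$$
For large $R$, define
$$q(R)=\frac{Q(R)}{R^2K(R)^2\,a(r(R))}.$$
This function is locally bounded. By \eqref{mono}, $Q(r)\le4q(r)r^2K(r)^2a(r)$. Since $K(r)\le K(R)$, it follows that
$$q(R)\le32\,\frac rR\,K(r)\,q(r)+16.$$
The definition of $\rho$ gives $\int_r^Rds/(sK^4)\ge C_0n-\log4\ge5$. Hence $\log(R/r)\ge5K(r)^4$, and so $K(r)r/R\le e^{-5}<1/64$. Therefore $q(R)\le\frac12q(r(R))+16$. Iterating, we get $\limsup_{R\to\infty}q(R)\le32$.

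Now fix a large $R$ and put $r=r(R)$. For $4r\le s\le R$ we have $r(s)\le r$, so \eqref{mono} gives
$$Q(s)\le33\,s^2K(s)^2a(r(s))\le132\,s^2K(s)^2a(r).$$
Substituting this into Lemma \ref{height}, we find
$$C_0n-\log16\le\int_{4r}^R\frac{ds}{sK(s)^4}\lesssim n.$$
This is a contradiction if $C_0$ is a sufficiently large universal constant.
\end{proof}

For $K$ close to $1$ we need one more step.

\begin{lem}\label{iterate}
If $E_K(M,x)<\delta\le1/16$, then $E_{K_j}(M,x)\le\delta^{j/4}$ for every $j\ge0$, where $K_j=(K(1+2\sqrt\delta))^j$.
\end{lem}

\begin{proof}
Put $\delta_j=(2\sqrt\delta)^j\le\delta^{j/4}$. We show by induction that, when $|\gamma|$ is large, $\gamma$ has a representative $c$ of length at most $K_j|\gamma|$ with $d_H(x,c)\le\delta_j|\gamma|$. For $j=0$, take a minimal loop.

Given such a loop $c$, cut it into arcs of length $\delta_j|\gamma|/\sqrt\delta$, the last one possibly shorter. Join the cut points to $x$. We obtain loops of total length at most $(1+2\sqrt\delta)K_j|\gamma|$, each of length at most $(\delta^{-1/2}+2)\delta_j|\gamma|$. Since $E_K<\delta$, each of them is homotopic to a loop at most $K$ times as long that lies within distance $(\sqrt\delta+2\delta)\delta_j|\gamma|\le\delta_{j+1}|\gamma|$ of $x$. For the finitely many exceptional classes we use minimal loops, which lie in this ball when $|\gamma|$ is large. The concatenation is the required loop for $j+1$.
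\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Suppose that the conclusion fails. For a constant function $K'$ we have $\rho_\lambda(R)=e^{-\lambda K'^4}R$. So Theorem B(1) gives
\begin{equation}\label{lower}
E_{K'}(M,x)\ge e^{-C_0nK'^4}\quad\text{for all }K'\ge1.
\end{equation}
If $K\ge2$, then $nK^4\le2\Phi(n,K)$, and we have a contradiction as soon as $C>2C_0$.

Let $1\le K<2$, and put $\Phi=\Phi(n,K)$ and $\delta=e^{-C\Phi/2}$. For large $C$ we have $E_K<\delta\le\min\{1/16,n^{-2}\}$. Let $\xi=K-1+2\sqrt\delta\le3/2$, and apply Lemma \ref{iterate} with $j=\lceil1/\xi\rceil$. Then $K_j\le e^{j\xi}\le e^{5/2}$, so $E_{e^{5/2}}\le\delta^{1/(4\xi)}$. By \eqref{lower},
$$\frac{C\Phi}2=\log\frac1\delta\le4e^{10}C_0\,n\xi\le4e^{10}C_0(\Phi+2).$$
Since $\Phi\ge\log2$, this is impossible for large $C$.
\end{proof}

The proof only uses a $2$-step quotient of $N$. This suggests the following question.

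\begin{quest}
If $N$ has nilpotency step at least $3$, can the power $K^4$ in Theorem A(1) be replaced by a smaller power?
\end{quest}

\appendix

\section{Examples and their escape rates}\label{app}

We use the ansatz of Wei \cite{Wei}, which also appears in \cite{Pan1,NPZ}. Let $\HH=\R^3$ be the real Heisenberg group, with coordinates $(v^1,v^2,\zeta)$ and the law \eqref{law}. The form $\vartheta=d\zeta-v^1dv^2$ is left-invariant. Put
$$p=n-3\ge1600,\qquad\langle r\rangle=\sqrt{1+r^2},\qquad\tau=\log\langle r\rangle.$$
Let $\eta(\tau)$ be a smooth function with
\begin{equation}\label{eta}
0<\eta\le20,\qquad|(\log\eta)'|\le1/2,\qquad|(\log\eta)''|\le1,
\end{equation}
and put $\alpha=4\eta^2/p\le1$. On $M=\R^p\times(\HH(\Z)\backslash\HH)$, consider the complete smooth metric
$$dr^2+f^2ds^2_{p-1}+h^2\big((dv^1)^2+(dv^2)^2\big)+k^2\vartheta^2,$$
where
$$f=\frac r{\langle r\rangle^{1/2}},\qquad h=\exp\Big(-\int_0^\tau\alpha\Big),\qquad k=\frac{\eta h^2}{\langle r\rangle}.$$
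Let $x$ be the image of $(0,\mathrm{id})$. Then $\pi_1(M,x)=\HH(\Z)$.

\begin{lem}\label{ricci}
The functions $h$ and $k$ are decreasing, and $M$ has $\Ric>0$.
\end{lem}

\begin{proof}
Subscripts denote derivatives in $r$, and primes denote derivatives in $\tau$. Put $W=(p-1)f_r/f+2h_r/h+k_r/k$ and $\mathcal L\phi=\phi_{rr}+W\phi_r$. The Ricci tensor is diagonal in the natural frame. For unit vectors $S$ tangent to the sphere, $X$ in $\ker\vartheta\subset T\HH$, and $Y$ central,
\begin{align*}
\Ric(\partial_r,\partial_r)&=-(p-1)\frac{f_{rr}}f-2\frac{h_{rr}}h-\frac{k_{rr}}k,\\
\Ric(S,S)&=-\frac{f_{rr}}f+(p-2)\frac{1-f_r^2}{f^2}-\frac{f_r}f\Big(2\frac{h_r}h+\frac{k_r}k\Big),\\
\Ric(X,X)&=\mathcal L(-\log h)-\frac{k^2}{2h^4},\qquad\Ric(Y,Y)=\mathcal L(-\log k)+\frac{k^2}{2h^4}.
\end{align*}
Direct calculation gives $0<f_r\le1$ and
$$-\frac{f_{rr}}f=\frac{6+r^2}{4\langle r\rangle^4}\ge\frac1{4\langle r\rangle^2},\qquad\frac{f_r}f\tau_r\ge\frac1{2\langle r\rangle^2},\qquad\max\{\tau_r^2,|\tau_{rr}|\}\le\frac1{\langle r\rangle^2}.$$
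If $\phi=-\log h$, then $\phi'=\alpha$. If $\phi=-\log k$, then $\phi'=1-(\log\eta)'+2\alpha$. In both cases \eqref{eta} implies $0<\phi'\le4$ and $|\phi''|\le6\phi'$. Hence $h$ and $k$ decrease, and $\Ric(S,S)>0$. Also $|h_{rr}/h|$ and $|k_{rr}/k|$ are at most $44\langle r\rangle^{-2}$, so $\Ric(\partial_r,\partial_r)>0$. Finally,
$$\mathcal L\phi=\phi'(\tau_{rr}+W\tau_r)+\phi''\tau_r^2\ge\Big(\frac{p-1}2-13\Big)\frac{\phi'}{\langle r\rangle^2}\ge\frac{p\,\phi'}{4\langle r\rangle^2}.$$
Thus $\Ric(Y,Y)>0$ and $\Ric(X,X)\ge(p\alpha/4-\eta^2/2)\langle r\rangle^{-2}>0$. These lower bounds extend to $r=0$ by continuity.
\end{proof}

Let $\|g\|_{cc}$ be the Carnot-Carath\'eodory distance from the identity to $g\in\HH$, for the metric $(dv^1)^2+(dv^2)^2$ on $\ker\vartheta$. By the solution of Dido's problem, $\|g\|_{cc}$ is the length $\ell$ of a circular arc with chord $(v^1,v^2)$ that encloses signed area $\zeta-v^1v^2/2$. The derivative of $\ell$ with respect to this area is the curvature of the arc, which is at most $2\pi/\ell$ in absolute value. Hence
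\begin{equation}\label{dido}
\|g\cdot(0,0,t)\|_{cc}^2\le\|g\|_{cc}^2+4\pi|t|.
\end{equation}

For $\gamma\in\HH(\Z)$ and $\rho>0$, let $c_{\gamma,\rho}$ be the following loop in the class $\gamma$. It moves radially to $r=\rho$, follows a shortest path tangent to $\ker\vartheta$ in the nilmanifold fiber, and returns radially. With $D$ the diameter of $\{r=0\}$,
\begin{equation}\label{comp}
\mathrm{length}(c_{\gamma,\rho})=2\rho+h(\rho)\|\gamma\|_{cc},\qquad d_H(x,c_{\gamma,\rho})\le\rho+D.
\end{equation}

To estimate $\|\gamma\|_{cc}$, take a minimal loop for $\gamma$, of length $R=|\gamma|$. Let $r_*\le R/2$ be the maximum of $r$ on it. Let $\ell_r,\ell_h,\ell_v$ be the integrals of the norms of its radial, horizontal, and central velocities. Then $\ell_r\ge2r_*$ and $\ell_r^2+\ell_h^2+\ell_v^2\le R^2$.

Let $\bar r\ge r_*$. The loop determines a path in $\HH$ from the identity to $\gamma$. The projection of this path to the plane has length at most $\ell_h/h(\bar r)$. The horizontal lift of the projection ends at $\gamma\cdot(0,0,t)$, with $|t|=|\int\vartheta|\le\ell_v/k(\bar r)$. By \eqref{dido},
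\begin{equation}\label{cc}
h(\bar r)^2\|\gamma\|_{cc}^2\le\ell_h^2+\frac{4\pi\langle\bar r\rangle\,\ell_v}{\eta(\log\langle\bar r\rangle)}.
\end{equation}

\begin{proof}[Proof of Theorems B(2) and C(2)]
In Theorem C(2), $K$ tends to infinity, so we may assume $K\ge2$ there as well. Let
$$w(\tau)=K(e^\tau)^{-4},\qquad\psi(\tau)=\frac1{2\pi\cosh(\tau/2)},\qquad\eta^2=512\pi^2\,(w*\psi).$$
The function $\psi$ is an even probability density with $|\psi'|\le\psi/2$ and $|\psi''|\le\psi/4$. Together with $w\le1/16$, this gives \eqref{eta}. Since $w$ is nonincreasing, $w*\psi\ge w/2$. Since also $\psi$ has a finite first moment, we get
$$\eta(\log R)\ge\frac{16\pi}{K(R)^2},\qquad\int_{\log\rho}^{\log R}\alpha\lesssim\frac1n\Big(1+\int_\rho^R\frac{ds}{sK(s)^4}\Big).$$
So there are universal $c_0$ and $n_0$ such that, for $n\ge n_0$, the conditions
\begin{equation}\label{rho}
1\le\rho\le R/10,\qquad\int_\rho^R\frac{ds}{sK(s)^4}\le c_0n+1
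\end{equation}
imply $\exp(\int_{\log\rho}^{\log R}\alpha)\le1.1$. Apply \eqref{cc} with $\langle\bar r\rangle=R=|\gamma|$. Under \eqref{rho}, we obtain
$$\mathrm{length}(c_{\gamma,\rho})\le2\rho+1.1\,R\sqrt{1+K(R)^2/4}\le K(R)R.$$

For Theorem B(2), take $\rho=\rho_{c_0n}(R)/2$, and enlarge $n_0$ so that $e^{-c_0n_0}\le1/10$. For large $R$, \eqref{rho} holds and $\rho+D\le\rho_{c_0n}(R)$. So $(M,x)$ is $(K,c_0n)$-confined.

For Theorem C(2), fix $\rho\ge1$ with $\int_\rho^\infty ds/(sK^4)\le1$. Then \eqref{rho} holds for all large $R$, and the loops $c_{\gamma,\rho}$ lie in a fixed ball. Cutting them into arcs of length at most $1$ writes $\gamma$ as a product of at most $K(R)R+1$ elements of a fixed finite set.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
For $K\ge2$, Theorem B(2) with a constant function gives $E_K\le e^{-c_0nK^4}\le e^{-c_0\Phi(n,K)}$.

For $1\le K<2$, take $\eta\equiv2\pi$. Then $\alpha=16\pi^2/p$ and $h=\langle r\rangle^{-\alpha}$. Apply \eqref{cc} with $\bar r=r_*$, and use $\langle r_*\rangle\le1+\ell_r/2$:
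$$h(r_*)^2\|\gamma\|_{cc}^2\le\ell_h^2+\ell_r\ell_v+2\ell_v\le R^2-\tfrac12\ell_r^2+2R\le R^2-2r_*^2+2R.$$
By \eqref{comp}, for every $\rho>0$,
\begin{equation}\label{near1}
R\le\mathrm{length}(c_{\gamma,\rho})\le2\rho+\Big(\frac{\langle r_*\rangle}{\langle\rho\rangle}\Big)^\alpha\sqrt{R^2-2r_*^2+2R}.
\end{equation}

\textit{Case 1: $K-1\le8\alpha\log(1/\alpha)$.} Here $\Phi(n,K)\lesssim\log n$. Suppose that $r_*/R\to\delta>0$ along a sequence with $R\to\infty$. Taking $\rho=\delta^2R/4$ in \eqref{near1} gives
$$1\le\delta^2/2+(4/\delta)^\alpha(1-\delta^2).$$
Hence $\alpha\log(4/\delta)\ge\log(1+\delta^2/2)\ge\delta^2/3$, and so $\delta^3\le12\alpha$. Thus $E_K\le(12\alpha)^{1/3}\le n^{-1/4}$ for large $n$, as required.

\textit{Case 2: $K-1>8\alpha\log(1/\alpha)$.} Here $\Phi(n,K)\lesssim(K-1)/\alpha$ for large $n$. Put $\delta=e^{-(K-1)/(4\alpha)}\le\alpha^2$ and $\rho=\delta R$. Then $\delta^{-\alpha}\le1+(K-1)/2$ and $2\delta\le(K-1)/4$. By \eqref{near1}, $c_{\gamma,\rho}$ has length at most $(2\delta+\delta^{-\alpha}+o(1))R$, which is less than $KR$ for large $R$. Thus $E_K\le\delta$, as required.
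\end{proof}

The last example shows that $E_K$ can vanish while $E$ stays bounded away from zero, uniformly in the dimension.

\begin{exmp}\label{ex_circle}
Let $M=[0,\infty)\times_fS^{p-1}\times_hS^1$, with $p\ge1600$, $f$ as above, and $x\in\{r=0\}$. Let the circle at radius $r$ have length $h=\exp(-\int_0^\tau\alpha)$, where now
$$\alpha(\tau)=\sum_{j\ge1}\frac1{\cosh(\tau-10j^2)}.$$
Since $0<\alpha\le2$ and $|\alpha'|\le\alpha$, the calculation in Lemma \ref{ricci} shows that $\Ric>0$.

Fix $\delta\in(0,1/4)$. Each term of $\alpha$ has integral $\pi$, so $\limsup_{R\to\infty}h(\delta R)/h(R)\le e^\pi$. If a loop at $x$ of length $R$ winds $l$ times, then $l\,h(R)\le R$. The loop that winds $l$ times at radius $\delta R$ therefore has length at most $(2\delta+e^\pi+o(1))R<24R$. Since $\delta$ is arbitrary, $E_{24}(M,x)=0$.

On the other hand, let $R=e^{10j^2+3}$ with $j$ large, and let $l=\lceil R/h(R)\rceil$. Winding $l$ times at radius $R$ gives a loop of length at most $4R$. A homotopic loop inside $\{r\le e^{-6}R\}$ has length at least $l\,h(e^{-6}R)>4R$, because $\int_{-3}^3d\tau/\cosh\tau>2$. Hence $E(M,x)\ge e^{-6}/4$.
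\end{exmp}

\end{document}
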